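\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\title{An Obstruction to the Discrete Contracted Bianchi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

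\begin{document}
\maketitle

\begin{abstract}
The Maxwell and Yang--Mills equations can be discretized locally without losing the differential identity that propagates their constraints. For general relativity this identity is the contracted Bianchi identity, and a discretization preserving it has long been sought in Regge calculus, numerical relativity and discrete exterior calculus. We prove that in dimension $n\geq4$ no consistent local discretization of the Einstein tensor on a periodic mesh satisfies it, whatever consistent discrete divergence is used. The scheme may be implicit, of any order, and continuous in time. It need not come from an action, and it may contain any auxiliary variables that are determined by the metric. The proof shows that the identity can hold only to the order to which gravitational waves are free of numerical dispersion. It follows that no such discrete action has an exact diffeomorphism symmetry, and that no such spatial discretization of the ADM equations reproduces their constraint propagation exactly. The bound on the dimension is sharp: for $n=3$ we obtain the exact identity from a discrete Levi-Civita connection.
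\end{abstract}

\section{Introduction}

A structure-preserving discretization has two tasks: to approximate a differential operator, and to satisfy its identities exactly on every mesh. Discrete exterior calculus does both for Maxwell's equations, and lattice gauge theory does both for the Yang--Mills equations~\cite{Wilson,CH}. For forms with values in a vector bundle, Berwick-Evans, Hirani and Schubel~\cite{BHS} obtained exact Bianchi identities, and Braune, Tong, Gay-Balmaz and Desbrun~\cite{BTGD} showed how to combine them with convergence under refinement. The latter paper ends by asking for a discrete Levi-Civita connection and for structure-preserving discretizations of general relativity.

The identity on which relativity depends is the \emph{contracted} Bianchi identity $\nabla_\mu G^{\mu\nu}=0$. It propagates the constraints, and it is equivalent to the diffeomorphism invariance of the Einstein--Hilbert action. For the linearized equations it can be preserved exactly~\cite{RW,DGP}. For the nonlinear equations the evidence has been negative but tied to particular schemes. Regge calculus~\cite{Regge} has an exact uncontracted identity~\cite{HK}, while its contracted identity is only approximate~\cite{GKMM}. Bahr and Dittrich~\cite{BD1} found numerically that the gauge symmetry of the four-dimensional Regge action is broken on curved solutions, and Dittrich and H\"ohn~\cite{DH} studied this breaking perturbatively. The ``perfect actions'' proposed as a remedy~\cite{BD2} are expected to be nonlocal. Known obstructions to discrete products and Leibniz rules~\cite{Kotiuga,KSS} do not settle the matter, since lattice gauge theory succeeds in spite of them. To our knowledge it has remained open whether some better local scheme could satisfy the identity.

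We show that none can in dimension $n\geq4$ (Theorem~\ref{thm:main}, for the class of schemes in Definition~\ref{def:local}). The reason is as follows. Contracting the identity with constant and with rotational vector fields gives conservation laws for a discrete momentum and a discrete angular momentum. The second law forces the momentum of a wave to be normal to the numerical dispersion surface. The first forces it to be additive when three gravitational waves interact. Together they imply that the dispersion surface is exactly the light cone, which no finite stencil can achieve. In dimension three there are no gravitational waves, and the identity can be preserved (Theorem~\ref{thm:three}).

The idea of constraining a theory through the additivity of its conserved charges comes from Weinberg~\cite{Weinberg} and from Coleman and Mandula~\cite{CM}. The closest arguments we know are those of Hertzberg and Sandora~\cite{HS} and of Pajer, Stefanyszyn and Supe\l~\cite{PSS}, who derive Lorentz invariance from the consistency of graviton scattering. They assume rotational invariance, which a mesh lacks. Our proof uses neither rotational invariance nor an action, and it allows the dispersion to depend on the polarization, as happens in Regge calculus~\cite{WA}.

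\section{Smooth Theory of the Einstein Tensor}
\label{sec:smooth}

This section collects the facts about the smooth equations that the proof uses. All of them concern the first terms of the expansion about a flat metric.

\subsection{Preliminaries}

Fix a constant metric $\eta$ on $\R^n$, of any signature, with $|\det\eta|=1$. We extend it bilinearly to $V=\C^n$, write $k\cdot\xi$ and $k^2=k\cdot k$, and use it to move indices. Let $\Sym=\mathrm{Sym}^2V$, of dimension $N=n(n+1)/2$, with the pairing $\ip{u}{u'}=u_{\mu\nu}u'^{\mu\nu}$. We write $u\xi$ for the contraction of $u\in\Sym$ with a vector, and $k\odot\xi=k\otimes\xi+\xi\otimes k$.

\paragraph{Einstein tensor and divergence.}
For a metric $g$ near $\eta$ and a symmetric tensor density $T$, set
\[
\sG(g)^{\mu\nu}=-2|\det g|^{1/2}G^{\mu\nu}(g),\qquad
(\Div(g)T)_\rho=T^{\mu\nu}\partial_\rho g_{\mu\nu}-2\partial_\mu(g_{\rho\nu}T^{\mu\nu}).
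\]
The operator $\Div(g)$ is $-2$ times the covariant divergence, and it is the formal transpose of $\xi\mapsto\mathcal L_\xi g$. The contracted Bianchi identity reads $\Div(g)\sG(g)=0$.

\paragraph{Symbols.}
Let $\sE$ be a translation-invariant nonlinear differential operator with values in symmetric tensors and with $\sE(\eta)=0$. Substitute
\[
g=\eta+\sum_i\epsilon_i\,u_i\,e^{k_i\cdot x},\qquad u_i\in\Sym,\ k_i\in V,
\]
in its Taylor expansion about $\eta$, and evaluate at $x=0$. The coefficient of $\epsilon_1\cdots\epsilon_j$ is denoted by $E_j(u_1,\dots,u_j)$. It is a polynomial in the wave vectors $k_i$, which we usually leave implicit. The linear symbol $E_1$ is written $E(k)$.

Similarly, let $\sB(g)T$ be covector-valued and linear in $T$. Apply it to $Te^{l\cdot x}$ and contract with $\xi\in V$. We write the coefficient of $\epsilon_1\cdots\epsilon_j$ as $\ip{\Gamma_j(u_1,\dots,u_j;\xi)}{T}$, and regard $\Gamma_j$ as a function of $k_1,\dots,k_j$ and of
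\[
\kappa=-l-k_1-\dots-k_j .
\]
The symbols of $\sG$ and $\Div$ carry a bar. Direct computation gives
\begin{gather}
\bar E(k)u=k^2u-k\odot uk+(\tr u)\,k\otimes k+(k\cdot uk-k^2\tr u)\,\eta,\label{eq:Ebar}\\
\bar\Gamma_0(\kappa)\xi=\kappa\odot\xi,\qquad
\bar\Gamma_1(k,\kappa)(u;\xi)=(\xi\cdot k)\,u+\kappa\odot u\xi,\qquad
\bar\Gamma_2=0.\label{eq:Gbar}
\end{gather}
The map $\bar E(k)$ is symmetric and annihilates $k\odot V$.

\subsection{Plane waves and their properties}

From now until the end of Section~\ref{sec:consequences} we assume $n\geq4$.

\paragraph{Polarizations.}
Fix null vectors $\ell,\bar\ell\in V$ with $\ell\cdot\bar\ell=1$, and let $W=\{\ell,\bar\ell\}^\perp$. Let $H$ be the space of traceless symmetric tensors on $W$. Since $\dim W\geq2$, the space $H$ is nonzero and is spanned by the tensors $e\otimes e$ with $e\in W$ null. Consider the complex manifold
\[
\cone=\{k\in V:\ k^2=0,\ k\cdot\ell\neq0\}.
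\]
For $k\in\cone$, the map
\[
J_ke=e-\frac{e\cdot k}{k\cdot\ell}\,\ell
\]
is an isometry from $W$ onto $\{k,\ell\}^\perp$. Acting on both indices, it identifies $H$ with the traceless tensors satisfying $uk=u\ell=0$. Let $Z_k$ be the orthogonal complement of $J_kH$ in $\{u\in\Sym:u\ell=0\}$. Both $J_k$ and $Z_k$ depend holomorphically on $k$ and are unchanged when $k$ is rescaled.

\begin{lemma}[Linearized equations]\label{lem:linear}
If $k^2\neq0$, then $\bar E(k)$ has rank $N-n$. If $k\in\cone$, then
\[
\Sym=(k\odot V)\oplus J_kH\oplus Z_k,\qquad \ker\bar E(k)=(k\odot V)\oplus J_kH,
\]
the form $\ip{z}{\bar E(k)z'}$ is nondegenerate on $Z_k$, and
\begin{equation}\label{eq:transverse}
(\partial_\ell\bar E)(k)\,J_kv=2(k\cdot\ell)\,J_kv\qquad(v\in H).
\end{equation}
\end{lemma}

\begin{proof}
If $k^2\neq0$, we can add an element of $k\odot V$ to any $u$ to arrange that $uk=\frac12(\tr u)k$. Then $\bar E(k)u=k^2(u-\frac12(\tr u)\eta)$, which vanishes only for $u=0$. So the kernel is $k\odot V$.

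Let $k\in\cone$. The map $\xi\mapsto(k\odot\xi)\ell$ is invertible, which gives the decomposition of $\Sym$. Suppose $u\ell=0$ and $\bar E(k)u=0$. Contracting \eqref{eq:Ebar} twice with $\ell$ gives $\tr u=0$, so $k\odot uk=(k\cdot uk)\eta$. The left side has rank at most two, so both sides vanish and $uk=0$. Thus $u\in J_kH$. Conversely $J_kH$ lies in the kernel by \eqref{eq:Ebar}. A symmetric form is nondegenerate on any complement of its kernel. Finally, \eqref{eq:transverse} follows by differentiating \eqref{eq:Ebar}.
\end{proof}

\paragraph{Interaction of three waves.}
Let $k_0\in\cone$ with $k_0\cdot\ell=1$, and let $m,\bar m\in W$ be null with $m\cdot\bar m=1$. The plane
\[
\Pi=\mathrm{span}(k_0,J_{k_0}m)
\]
is totally null. For $\alpha\neq0$, let $Q_\alpha$ be the isometry of $W$ that sends $m$ to $\alpha^{-1}m$, sends $\bar m$ to $\alpha\bar m$, and fixes $\{m,\bar m\}^\perp$. It acts on $H$ diagonalizably, with eigenvalues $\alpha^j$, $|j|\leq2$. We abbreviate $\bar m\otimes\bar m$ to $\bar m^2$.

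The next lemma rests on the familiar fact that the cubic vertex of gravity is the square of the Yang--Mills vertex. Its simple form on a null plane is known from light-cone formulations; compare~\cite{MO}.

\begin{lemma}[Cubic vertex on a null plane]\label{lem:vertex}
There is a symmetric trilinear form $A$ on $H$ with $A(\bar m^2,\bar m^2,v)=\ip{\bar m^2}{v}$ and with the following property. Let $k_j=\alpha_jk_0+\beta_jJ_{k_0}m$, $j=1,2,3$, satisfy $\alpha_j\neq0$ and $k_1+k_2+k_3=0$. If $u_j=J_{k_j}Q_{\alpha_j}v_j$ with $v_j\in H$, then
\[
\ip{u_1}{\bar E_2(u_2,u_3)}=-(\alpha_1\beta_2-\alpha_2\beta_1)^2\,A(v_1,v_2,v_3).
\]
\end{lemma}

\begin{proof}
By multilinearity we may take $u_j=\varepsilon_j\otimes\varepsilon_j$, where $\varepsilon_j=J_{k_j}e_j$ and $e_j\in W$ is null. The waves $u_2,u_3$ have vanishing linearized Ricci tensor and $u_1$ is traceless. Hence the left side is $-2$ times the contraction of $u_1$ with the cross term of the quadratic part $R^{(2)}$ of the Ricci tensor. For a traceless, divergence-free perturbation $u$ one has~\cite[\S35.13]{MTW}
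\begin{multline*}
2R^{(2)}_{\mu\nu}=\tfrac12\partial_\mu u_{\rho\sigma}\partial_\nu u^{\rho\sigma}
+u^{\rho\sigma}\bigl(\partial_\mu\partial_\nu u_{\rho\sigma}+\partial_\rho\partial_\sigma u_{\mu\nu}-\partial_\nu\partial_\sigma u_{\rho\mu}-\partial_\mu\partial_\sigma u_{\rho\nu}\bigr)\\
+\partial^\sigma u_\nu{}^{\rho}\bigl(\partial_\sigma u_{\rho\mu}-\partial_\rho u_{\sigma\mu}\bigr).
\end{multline*}
Put $c_1=(\varepsilon_2\cdot\varepsilon_3)(\varepsilon_1\cdot k_2)$, and define $c_2,c_3$ cyclically. We have $k_i\cdot k_j=0$ and $\varepsilon_j\cdot k_j=0$. After contraction with $u_1$, the seven terms above contribute, in order,
\[
-c_1^2,\qquad 2c_1^2,\qquad c_2^2+c_3^2,\qquad c_1(c_2+c_3),\qquad c_1(c_2+c_3),\qquad 0,\qquad 2c_2c_3 .
\]
Therefore $\ip{u_1}{\bar E_2(u_2,u_3)}=-(c_1+c_2+c_3)^2$.

The number $d=\alpha_1\beta_2-\alpha_2\beta_1$ is invariant under cyclic permutations. We have $\varepsilon_2\cdot\varepsilon_3=e_2\cdot e_3$ and
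\[
\varepsilon_1\cdot k_2=\frac{e_1\cdot(\alpha_1k_2-\alpha_2k_1)}{\alpha_1}=\frac{d\,(e_1\cdot m)}{\alpha_1}.
\]
Write $e_j=Q_{\alpha_j}(x_jm+f_j+y_j\bar m)$ with $f_j\perp m,\bar m$. Then
\[
c_1=d\,y_1\Bigl(f_2\cdot f_3+\frac{\alpha_3}{\alpha_2}x_2y_3+\frac{\alpha_2}{\alpha_3}x_3y_2\Bigr).
\]
Since $\alpha_1+\alpha_2+\alpha_3=0$, summing gives
\[
c_1+c_2+c_3=d\sum_{\rm cyc}\bigl(y_1\,f_2\cdot f_3-x_1y_2y_3\bigr).
\]
The last sum is a symmetric trilinear form on $W$ that does not depend on the $k_j$. We let $A$ be its tensor square, restricted to $H$. If two of its arguments equal $\bar m$, the sum is minus the product of the third with $\bar m$, which gives the stated value of $A$.
\end{proof}

\section{Discrete Einstein Tensors and Discrete Divergences}
\label{sec:discrete}

We now define the discretizations to which the obstruction applies. A method designed for general meshes applies in particular to periodic ones, so we consider only periodic meshes, scaled by a factor $h$.

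\subsection{Formal schemes}

The proof uses a scheme only through its Taylor expansion in $h$. The \emph{weight} of a monomial in the derivatives of the fields is the total number of derivatives in it.

\begin{definition}[Formal Einstein tensor and divergence]\label{def:formal}
A formal Einstein tensor is a series
\[
\sE_h(g)=\sG(g)+\sum_{s\geq1}h^s\sE^{(s)}(g),
\]
where $\sE^{(s)}(g)$ is a polynomial of weight $s+2$ in the derivatives of $g$, with values in symmetric tensors. A formal divergence is a series
\[
\sB_h(g)T=\Div(g)T+\sum_{s\geq1}h^s\sB^{(s)}(g)T,
\]
where $\sB^{(s)}(g)T$ is linear in $T$ and is a polynomial of weight $s+1$ in $T$ and the derivatives of $g$ and $T$. The coefficients of these polynomials are smooth functions of $g$ near $\eta$.
\end{definition}

No covariance is required of the corrections. We write $\sB_h\sE_h=\cO(h^{p+1})$ if the coefficients of $h^0,\dots,h^p$ in $\sB_h(g)\sE_h(g)$ vanish for all smooth $g$ with values near $\eta$.

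\subsection{Local schemes}

A \emph{stencil} is a finite set of points $a\in\R^n$. The stencil values of a field $f$ at $x$ are the numbers $f(x+ha)$. To include schemes that are continuous in time, we also admit finitely many derivatives $(h\partial_\tau)^jf(x+ha)$ in one fixed direction $\tau$.

\begin{definition}[Consistent local scheme]\label{def:local}
A local scheme consists of two smooth functions $\mathcal E$ and $\mathcal F$ of the stencil values of a metric $g$ and of an auxiliary field $\varphi$ with values in $\R^M$, $M\geq0$. They are defined near the constant state $(g,\varphi)=(\eta,0)$. The function $\mathcal E$ takes values in symmetric tensors. The function $\mathcal F$ takes values in $\R^M$, vanishes at the constant state, and its derivative there with respect to constant fields $\varphi$ is invertible.

The equation $\mathcal F=0$ then has a unique formal solution $\varphi(g)=\sum_{s\geq0}h^s\varphi_s(g)$ with $\varphi_0(\eta)=0$. The scheme is consistent if the expansion of $\sE_h(g)=h^{-2}\mathcal E(g,\varphi(g))$ has the form $\sG(g)+\cO(h)$.
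\end{definition}

Here $\varphi_0$ is given by the implicit function theorem. Each further $\varphi_s$ solves a linear system with the same invertible matrix and has weight $s$. So a consistent local scheme defines a formal Einstein tensor. Its linear symbol is $h^{-2}\hat E(hk)$, where
\begin{equation}\label{eq:schur}
\hat E(k)=\mathcal E_g(k)-\mathcal E_\varphi(k)\,\mathcal F_\varphi(k)^{-1}\mathcal F_g(k).
\end{equation}
The four matrices on the right are the symbols of the partial linearizations. Their entries are finite sums $\sum_ac_a(\tau\cdot k)\,e^{a\cdot k}$ with polynomials $c_a$, and $\mathcal F_\varphi(0)$ is invertible.

In the same way, a finite-stencil operator that is linear in $T$ and converges to $\Div(g)T$ defines a formal divergence. Suppose that it annihilates $\mathcal E$ for all grid fields near the constant state, up to a linear combination of the auxiliary equations. Taylor expansion then gives $\sB_h\sE_h=\cO(h^{p+1})$ for every $p$.

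\begin{remark}[Scope of the definition]
On a periodic mesh one collects the unknowns of a period cell, lets $N$ of them represent the metric, and places the others in $\varphi$. These may be edge transports, additional edge lengths, interior finite element coefficients, or frame rotations fixed by a gauge condition. Staggering the unknowns, or replacing point values by integrals, changes $g$ by a formal series of order $h$ and does not affect consistency. The invertibility condition says that the additional unknowns are determined by the metric. Some condition on the number of equations is necessary: any scheme acquires a trivial exact identity if its Bianchi defect, divided by $h$, is appended as a further equation.
\end{remark}

\subsection{The obstruction}

\begin{theorem}[No exact contracted Bianchi identity]\label{thm:main}
Let $n\geq4$, and let $\sE_h$ be a formal Einstein tensor. Assume one of the following.
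\begin{enumerate}
\item[(a)] $\sE_h$ comes from a consistent local scheme.
\item[(b)] $\eta$ is indefinite, and the linear symbol of $\sE_h$ is $h^{-2}\sum_{a\in\Lambda}c_ae^{ha\cdot k}$, where $\Lambda\subset\R^n$ is a lattice and the matrices $c_a$ decay exponentially in $|a|$.
\end{enumerate}
Then there is an integer $p$, depending only on the linearization of $\sE_h$ at $\eta$, such that no formal divergence satisfies $\sB_h\sE_h=\cO(h^{p+1})$. In particular, $\sE_h$ satisfies no exact contracted Bianchi identity.
\end{theorem}

The divergence is not required to have a finite stencil. Case (b) shows that in Lorentzian signature the obstruction persists for infinite stencils with exponential decay. The proof is completed in Section~\ref{sec:proof}.

\section{Discrete Bianchi Identities and Numerical Dispersion}
\label{sec:rigidity}

Throughout this section $\sE_h$ is a formal Einstein tensor, $\sB_h$ is a formal divergence, and
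\begin{equation}\label{eq:hyp}
\sB_h\sE_h=\cO(h^{p+1})
\end{equation}
for some $p\geq1$. We write $\equiv$ for equality modulo $h^{p+1}$. The symbols $E_j$ and $\Gamma_j$ are power series in $h$ that reduce at $h=0$ to those of Section~\ref{sec:smooth}. Their coefficients of $h^s$ are homogeneous polynomials in the wave vectors, of degrees $s+2$ and $s+1$ respectively. In particular, to all orders in $h$,
\begin{equation}\label{eq:Gamma0}
\Gamma_0(0)=0,\qquad (\partial_{\xi'}\Gamma_0)(0)\,\xi=\xi'\odot\xi .
\end{equation}

\subsection{Conservation laws}

\paragraph{The identity on one, two and three waves.}
The linear and quadratic terms of \eqref{eq:hyp} are
\begin{gather}
\ip{\Gamma_0(-k)\xi}{E(k)u}\equiv0,\label{eq:I1}\\
\ip{\Gamma_0(\kappa)\xi}{E_2(u_1,u_2)}+\ip{\Gamma_1(k_1,\kappa)(u_1;\xi)}{E(k_2)u_2}+\ip{\Gamma_1(k_2,\kappa)(u_2;\xi)}{E(k_1)u_1}\equiv0,\label{eq:I2}
\end{gather}
where $\kappa=-k_1-k_2$. They are polynomial identities, so they hold for complex wave vectors. Define the \emph{discrete momentum operator} by
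\[
P_\xi(k)u=\Gamma_1(k,0)(u;\xi)=(\xi\cdot k)\,u+\cO(h).
\]
If $k_1+k_2+k_3=0$, then $E_3$ drops out of the cubic term of \eqref{eq:hyp} by \eqref{eq:Gamma0}, leaving
\begin{equation}\label{eq:I3}
\sum_{\rm cyc}\ip{P_\xi(k_1)u_1}{E_2(u_2,u_3)}+\sum_{\rm cyc}\ip{\Gamma_2(u_1,u_2;\xi)}{E(k_3)u_3}\equiv0 .
\end{equation}

\paragraph{Momentum and angular momentum.}
Take $k_1=-k$ and $k_2=k-t\xi'$ in \eqref{eq:I2}, so that $\kappa=t\xi'$. At $t=0$ we obtain
\begin{equation}\label{eq:mom}
\ip{P_\xi(-k)u_1}{E(k)u_2}\equiv-\ip{P_\xi(k)u_2}{E(-k)u_1}.
\end{equation}
Next differentiate at $t=0$ and antisymmetrize in $\xi,\xi'$. By \eqref{eq:Gamma0} the term containing $E_2$ is symmetric and disappears. What remains is
\begin{multline}\label{eq:ang}
\ip{P_\xi(-k)u_1}{(\partial_{\xi'}E)(k)u_2}-\ip{P_{\xi'}(-k)u_1}{(\partial_\xi E)(k)u_2}\\
\equiv\ip{M_1u_1}{E(k)u_2}+\ip{M_2u_2}{E(-k)u_1},
\end{multline}
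where $M_1,M_2$ are antisymmetrized derivatives of $\Gamma_1$. By \eqref{eq:Gbar}, both reduce at $h=0$ to
\begin{equation}\label{eq:spin}
u\mapsto\xi'\odot u\xi-\xi\odot u\xi' .
\end{equation}
For $M_2$ there is also a term $-(\xi\cdot\xi')u$ before antisymmetrization, but it is symmetric.

\subsection{The dispersion error}

Let $k\in\cone$ and $v\in H$. By Lemma~\ref{lem:linear} there is a unique series $U_kv\in J_kv+Z_k[[h]]$ such that
\[
\ip{z}{E(k)U_kv}=0\quad\text{for all }z\in Z_k,
\]
and it satisfies $U_kv=J_kv+\cO(h)$.

\begin{definition}[Dispersion error]
The dispersion error of $\sE_h$ is the bilinear form on $H$ given by
\[
q(k)(w,v)=\ip{J_kw}{E(k)U_kv}=\sum_{s\geq1}h^sq_s(k)(w,v),\qquad k\in\cone .
\]
\end{definition}

It depends only on the linearization of $\sE_h$. The coefficients of $h^s$ in $U_k$ and in $E(k)U_k$ are holomorphic on $\cone$ and homogeneous of degrees $s$ and $s+2$.

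Since $\Gamma_0(-k)\zeta=-k\odot\zeta+\cO(h)$, every $y\in\Sym[[h]]$ has a unique decomposition
\begin{equation}\label{eq:decomp}
y=\Gamma_0(-k)\zeta+J_kw+z,\qquad \zeta\in V[[h]],\quad w\in H[[h]],\quad z\in Z_k[[h]].
\end{equation}
By \eqref{eq:I1} we have $\ip{y}{E(k)U_kv}\equiv q(k)(w,v)$. Consequently, for $r\leq p+1$,
\begin{equation}\label{eq:onshell}
q=\cO(h^r)\text{ on }\cone\quad\Longrightarrow\quad E(k)U_k=\cO(h^r)\text{ on }\cone .
\end{equation}

The next lemma relates the momentum of a wave to the dispersion error. For a scalar dispersion relation it would say that the momentum is normal to the dispersion surface.

\begin{lemma}[Momentum of a discrete wave]\label{lem:momentum}
Suppose that $q=\cO(h^r)$ on $\cone$, where $1\leq r\leq p$. There are endomorphisms $\delta_\xi(k)$ of $H$, linear in $\xi\in V$, holomorphic in $k\in\cone$ and homogeneous of degree $r+1$ in $k$, such that whenever $\xi\cdot k=0$,
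\begin{equation}\label{eq:P}
P_\xi(k)U_kv=\Gamma_0(k)\zeta+h^rJ_k\delta_\xi(k)v+\cO(h^{r+1})\qquad\text{with }\zeta=\cO(h).
\end{equation}
Moreover,
\begin{equation}\label{eq:radial}
\ip{\delta_k(k)v}{v'}=\frac{r+2}{2}\,q_r(-k)(v,v').
\end{equation}
\end{lemma}

\begin{proof}
We prove the statements at the point $-k$, recalling that $J_{-k}=J_k$. Put
\[
u_1=U_{-k}v,\qquad u_2=U_kv',\qquad y_\xi=P_\xi(-k)u_1 .
\]
Decompose $y_\xi$ as in \eqref{eq:decomp}, and define $\delta_\xi(-k)v$ to be the coefficient of $h^r$ in $w$. It has the stated linearity, holomorphy and homogeneity. By \eqref{eq:mom} and \eqref{eq:onshell}, for every $u\in\Sym[[h]]$,
\begin{equation}\label{eq:adjoint}
\ip{y_\ell}{E(k)u}=\cO(h^r),\qquad \ip{y_\xi}{E(k)u}=\cO(h^{r+1})\quad\text{if }\xi\cdot k=0 .
\end{equation}
The second estimate holds because $P_\xi(k)=\cO(h)$ in that case.

Assume from now on that $\xi\cdot k=0$. Then $y_\xi=\cO(h)$, so $\zeta=\cO(h)$. We write $\cO(hw)$ for $h$ times a $\C[[h]]$-linear function of $w$. Take $u\in Z_k$ in \eqref{eq:adjoint}. Using \eqref{eq:I1}, the relation $\bar E(k)J_k=0$, and nondegeneracy on $Z_k$, we find
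\begin{equation}\label{eq:z}
z=\cO(hw)+\cO(h^{r+1}).
\end{equation}
We now evaluate each part of \eqref{eq:ang} with $\xi'=\ell$.

\emph{The first term.} Differentiating \eqref{eq:I1} in the direction $\ell$ gives
\[
\ip{\Gamma_0(-k)\zeta}{(\partial_\ell E)(k)u_2}\equiv\ip{(\partial_\ell\Gamma_0)(-k)\zeta}{E(k)u_2}=\cO(h^{r+1}).
\]
Together with \eqref{eq:z} and \eqref{eq:transverse}, this yields
\begin{equation}\label{eq:first}
\ip{y_\xi}{(\partial_\ell E)(k)u_2}=2(k\cdot\ell)\ip{w}{v'}+\cO(hw)+\cO(h^{r+1}).
\end{equation}

\emph{The second term.} The vector $\xi$ is tangent to $\cone$ at $k$, so
\begin{equation}\label{eq:second}
\ip{y_\ell}{(\partial_\xi E)(k)u_2}=\ip{y_\ell}{\partial_\xi\bigl(E(k)U_k\bigr)v'}-\ip{y_\ell}{E(k)(\partial_\xi U_k)v'}.
\end{equation}
Both terms on the right are $\cO(h^r)$, by \eqref{eq:onshell} and \eqref{eq:adjoint}.

\emph{The right side} of \eqref{eq:ang} is $\cO(h^r)$ by \eqref{eq:onshell}.

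Thus \eqref{eq:first} is $\cO(h^r)$ for every $v'$, which forces $w=\cO(h^r)$. Then $z=\cO(h^{r+1})$ by \eqref{eq:z}, and \eqref{eq:P} follows.

Finally take $\xi=k$. At $h=0$ the tensors $u_1,u_2$ annihilate both $k$ and $\ell$. By \eqref{eq:spin}, the right side of \eqref{eq:ang} is therefore $\cO(h^{r+1})$. Euler's relation for homogeneous functions gives $\partial_kU_k=\cO(h)$ and
\[
\partial_k\bigl(E(k)U_k\bigr)=(r+2)\,E(k)U_k+\cO(h^{r+1}).
\]
Since $y_\ell=-(k\cdot\ell)J_kv+\cO(h)$, the expression \eqref{eq:second} equals $-(k\cdot\ell)(r+2)h^rq_r(k)(v,v')$ modulo $h^{r+1}$. Hence \eqref{eq:ang} becomes
\[
2\ip{\delta_k(-k)v}{v'}+(r+2)\,q_r(k)(v,v')=0 .
\]
Replacing $k$ by $-k$ and using linearity in $\xi$ gives \eqref{eq:radial}.
\end{proof}

\subsection{Rigidity of the light cone}

\begin{theorem}[The Bianchi identity forces exact dispersion]\label{thm:rigidity}
Let $n\geq4$. If $\sB_h\sE_h=\cO(h^{p+1})$, then $q=\cO(h^{p+1})$ on $\cone$. Moreover, for $k\in\cone$, every minor of $E(k)$ of size $N-n$ is $\cO(h^{p+1})$.
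\end{theorem}

\begin{proof}
We know that $q=\cO(h)$. Suppose $q=\cO(h^r)$ with $1\leq r\leq p$. We show that $q_r=0$, and the first claim follows by induction.

\emph{Step 1: additivity.} Choose $k_0,m,\bar m$ and the null plane $\Pi$ as in Lemma~\ref{lem:vertex}, and fix $\xi\in\Pi$. Let $k_1,k_2,k_3\in\Pi\cap\cone$ have sum zero, and put $\alpha_j=k_j\cdot\ell$. Since $\Pi$ is totally null, $\xi\cdot k_j=0$, so Lemma~\ref{lem:momentum} applies to all three waves. We insert
\[
u_j=U_{k_j}Q_{\alpha_j}v_j,\qquad v_j\in H,
\]
into \eqref{eq:I3}. The second sum there is $\cO(h^{r+1})$, because $\Gamma_2=\cO(h)$ by \eqref{eq:Gbar} and $E(k_j)u_j=\cO(h^r)$. In the first sum we substitute \eqref{eq:P}. By \eqref{eq:I2} with $\kappa=k_1$,
\[
\ip{\Gamma_0(k_1)\zeta}{E_2(u_2,u_3)}=\cO(h^{r+1}),
\]
since $\zeta=\cO(h)$ while $E(k_2)u_2$ and $E(k_3)u_3$ are $\cO(h^r)$. The same holds for the cyclic permutations. The coefficient of $h^r$ in \eqref{eq:I3} thus involves only $\delta_\xi$ and the smooth vertex $\bar E_2$. Define
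\[
\hat\delta(k)=Q_{k\cdot\ell}^{-1}\,\delta_\xi(k)\,Q_{k\cdot\ell},\qquad k\in\Pi\cap\cone .
\]
By Lemma~\ref{lem:vertex},
\begin{equation}\label{eq:additive}
A(\hat\delta(k_1)v_1,v_2,v_3)+A(v_1,\hat\delta(k_2)v_2,v_3)+A(v_1,v_2,\hat\delta(k_3)v_3)=0
\end{equation}
whenever $k_1,k_2$ are linearly independent. By continuity it holds for all the triples considered.

\emph{Step 2: homogeneity.} Take $v_1=v_2=\bar m^2$, and let $v_3=v$ satisfy $Q_\alpha v=\alpha^jv$, where $|j|\leq2$. The last term of \eqref{eq:additive} is then $f(k_3)$, where
\[
f(k)=\ip{\bar m^2}{\hat\delta(k)v}=(k\cdot\ell)^{2+j}\,\ip{\bar m^2}{\delta_\xi(k)v}.
\]
The first term of \eqref{eq:additive} depends only on $k_1$, the second only on $k_2$, and $k_3=-k_1-k_2$. Differentiating once in $k_1$ and once in $k_2$ shows that the Hessian of $f$ vanishes on $\Pi\cap\cone$. But $f$ is homogeneous of degree $r+3+j\geq2$, so Euler's relation gives $f=0$. Such vectors $v$ span $H$. Hence
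\[
\ip{\bar m^2}{\delta_\xi(k)v}=0\qquad\text{for all }v\in H,\ \xi\in\Pi,\ k\in\Pi\cap\cone .
\]

\emph{Step 3: conclusion.} Take $\xi=k=k_0$. Every nonzero null vector $\bar m\in W$ has a null partner $m\in W$ with $m\cdot\bar m=1$, and the tensors $\bar m^2$ span $H$. Therefore $\delta_{k_0}(k_0)=0$, and \eqref{eq:radial} gives $q_r(-k_0)=0$. Since $k_0$ was any point of $\cone$ with $k_0\cdot\ell=1$, homogeneity gives $q_r=0$.

For the second claim, \eqref{eq:onshell} now gives $E(-k)U_{-k}\equiv0$. By \eqref{eq:I1} and \eqref{eq:mom}, the vectors $\Gamma_0(-k)\xi$ and $P_\ell(-k)U_{-k}v$ annihilate the range of $E(k)$ modulo $h^{p+1}$. At $h=0$ they span $(k\odot V)\oplus J_kH$, which has dimension at least $n+1$. After row operations that are invertible over $\C[[h]]$, at least $n+1$ of the $N$ rows of $E(k)$ are therefore $\cO(h^{p+1})$. Every minor of size $N-n$ of the new matrix contains one of these rows. The Cauchy--Binet formula gives the claim for $E(k)$ itself.
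\end{proof}

\begin{remark}
The theorem bounds the Bianchi defect from below. If the dispersion error of a scheme begins at order $h^r$, then no choice of discrete divergence makes the defect $\cO(h^{r+1})$. The proof uses only the terms of degree at most three in $g-\eta$.
\end{remark}

\section{Properties and Limitations of Local Schemes}

We first deduce the main theorem and two of its consequences. We then show which parts of Riemannian geometry do survive on a grid.

\subsection{Proof of the obstruction}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases the linear symbol is $h^{-2}\hat E(hk)$, with $\hat E$ holomorphic near $0$. By Lemma~\ref{lem:linear}, some minor of $\bar E$ of size $N-n$ is a nonzero polynomial. The corresponding minor $\Delta$ of $\hat E$ is then not identically zero. We claim that there is a nonzero null vector $k$ for which $h\mapsto\Delta(hk)$ does not vanish identically near $h=0$.

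In case (a), \eqref{eq:schur} shows that $\Delta$ is a quotient whose denominator is nonzero at $0$ and whose numerator is a nonzero finite sum
\[
\sum_ad_a(\tau\cdot k)\,e^{a\cdot k}
\]
with polynomials $d_a$. The complex null cone is irreducible and lies in no hyperplane. So we can choose a null $k$ such that $\tau\cdot k\neq0$ and the numbers $a\cdot k$ are pairwise distinct. The functions $h^je^{ha\cdot k}$ are then linearly independent, and the claim follows.

In case (b), $\Delta(k)=\sum_{a\in\Lambda}d_ae^{a\cdot k}$ with exponentially decaying coefficients, not all zero. The real null cone is not covered by countably many hyperplanes. So we can choose a real null $k'$ such that $a\mapsto a\cdot k'$ is injective on $\Lambda$. Put $k=ik'$. The function $h\mapsto\Delta(hk)$ is real-analytic on all of $\R$, and its mean value against $e^{-iha\cdot k'}$ is $d_a$. It therefore cannot vanish on an interval.

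Choose $\ell$ with $k\cdot\ell\neq0$, so that $k\in\cone$. The minor $h^{-2(N-n)}\Delta(hk)$ of $E(k)$ is a nonzero power series in $h$. Let $p\geq1$ be at least its order of vanishing. By Theorem~\ref{thm:rigidity}, no formal divergence satisfies $\sB_h\sE_h=\cO(h^{p+1})$.
\end{proof}

\subsection{Consequences}
\label{sec:consequences}

\paragraph{Discrete actions.}
Consider an action that is a sum, over the points of a lattice, of a smooth function of the stencil values of $(g,\varphi)$. Let $\mathcal E$ and $\mathcal F$ be its derivatives with respect to $g$ and $\varphi$.

\begin{corollary}[No exact diffeomorphism symmetry]
Let $n\geq4$, and suppose that $(\mathcal E,\mathcal F)$ is a consistent local scheme. Let
\[
\delta g=X_h(g,\varphi)\xi,\qquad\delta\varphi=Y_h(g,\varphi)\xi
\]
be finite-stencil transformations, linear in a lattice vector field $\xi$, such that $X_h(g,\varphi(g))\xi=\mathcal L_\xi g+\cO(h)$. Then the action is not invariant under these transformations for all finitely supported $\xi$ and all fields near the constant state.
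\end{corollary}

\begin{proof}
Invariance and summation by parts would give $X_h^{T}\mathcal E+Y_h^{T}\mathcal F=0$. After substituting $\varphi(g)$, the operator $X_h^T$ is a formal divergence, because $\Div(g)$ is the transpose of $\xi\mapsto\mathcal L_\xi g$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Constraint propagation.}
Let $\gamma$ be the spatial metric, $K$ the extrinsic curvature, $\alpha$ the lapse and $\beta$ the shift. The vacuum ADM equations consist of evolution equations $\partial_t\gamma=\Phi$, $\partial_tK=\Psi$ and of constraints $C(\gamma,K)=0$. They satisfy
\begin{equation}\label{eq:subsidiary}
D_\gamma C\cdot\Phi+D_KC\cdot\Psi=LC,
\end{equation}
where $L$ is a first-order spatial operator. This identity is the space-time splitting of the contracted Bianchi identity; see~\cite{Frittelli}. By a finite-stencil discretization of these operators we mean the appropriate power of $h$ times a smooth function of finitely many spatial grid values of $\gamma,hK,\alpha,\beta$.

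\begin{corollary}[No exact constraint propagation]
In three or more space dimensions, there are no consistent finite-stencil discretizations $\Phi_h,\Psi_h,C_h,L_h$ that satisfy \eqref{eq:subsidiary} exactly for all grid fields near flat data.
\end{corollary}

\begin{proof}
Let $\tau$ be the time direction, and let $g$ be the metric determined by $\gamma,\alpha,\beta$. Take $\varphi=hK$ and $\mathcal F=h(\partial_t\gamma-\Phi_h)$. The derivative of $\mathcal F$ with respect to constant $\varphi$ is $2\alpha$, by consistency, so it is invertible. When $\mathcal F=0$, the discrete form of \eqref{eq:subsidiary} gives
\[
(\partial_t-L_h)\,C_h-D_KC_h\cdot(\partial_tK-\Psi_h)=0 .
\]
This is a linear identity for the $N$ residuals $(C_h,\ \partial_tK-\Psi_h)$. By the Gauss, Codazzi and Ricci equations, their limit is $\sG(g)$ multiplied by an invertible matrix depending pointwise on $g$. In the same variables, the limit of the operator applied to them is $\Div(g)$, again up to an invertible pointwise factor. Removing these factors gives a consistent local scheme and a formal divergence that annihilates it. This contradicts Theorem~\ref{thm:main}.
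\end{proof}

\subsection{What can be preserved}

The obstruction lies in the contraction. On a cubical grid, the Levi-Civita connection and both uncontracted Bianchi identities have exact counterparts in every dimension. The torsion below is the cubical form of the one-sided covariant derivative of~\cite{BHS,BTGD}. Lattice torsion equations of this kind appear in~\cite{DM,ChM}.

\paragraph{A discrete Levi-Civita connection.}
Let $e_1,\dots,e_n$ be the coordinate vectors. Given a metric near $\eta$ on $h\mathbb Z^n$, define the solder form by $\theta_i(x)=(\eta^{-1}g(x))^{1/2}e_i$. A metric connection is a family $R_i(x)\in SO(\eta)$. Its covariant shifts, torsion and curvature are
\begin{gather*}
(S_if)(x)=R_i(x)f(x+he_i),\qquad \Theta_{ij}=(S_i-1)\theta_j-(S_j-1)\theta_i,\\
F_{ij}(x)=R_i(x)R_j(x+he_i)-R_j(x)R_i(x+he_j).
\end{gather*}

\begin{proposition}\label{prop:LC}
For every grid metric close enough to $\eta$ there is a unique metric connection close to the identity with $\Theta=0$. Each $R_i(x)$ is a smooth function of $g(x)$ and the values $g(x+he_j)$. For smooth $g$, the quantities $h^{-1}(R_i-I)$ and $h^{-2}F_{ij}$ converge to the Levi-Civita connection form $\omega_i$ and to its curvature. For distinct $i,j,l$, summing over their cyclic permutations,
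\begin{gather}
\sum_{\rm cyc}F_{ij}(x)\,\theta_l(x+he_i+he_j)=0,\label{eq:B1}\\
\sum_{\rm cyc}\bigl(R_i(x)F_{jl}(x+he_i)-F_{jl}(x)R_i(x+he_j+he_l)\bigr)=0.\label{eq:B2}
\end{gather}
\end{proposition}

\begin{proof}
The equations $\Theta_{ij}(x)=0$ involve only the unknowns $R_1(x),\dots,R_n(x)$. At $g=\eta$, $R=I$, their derivative is $(\omega_i)\mapsto(\omega_ie_j-\omega_je_i)_{i<j}$. This is the isomorphism used in the smooth fundamental theorem of Riemannian geometry. The implicit function theorem gives existence, uniqueness and smoothness. The first-order term of $\Theta=0$ is Cartan's structure equation, which identifies $\omega$. Expanding $F_{ij}$ gives $h^2(\partial_i\omega_j-\partial_j\omega_i+[\omega_i,\omega_j])+\cO(h^3)$.

Finally, $([S_i,S_j]f)(x)=F_{ij}(x)f(x+he_i+he_j)$. So \eqref{eq:B1} follows from
\[
\sum_{\rm cyc}(S_i-1)\Theta_{jl}=\sum_{\rm cyc}[S_i,S_j]\theta_l,
\]
and \eqref{eq:B2} is the Jacobi identity for the operators $S_i$.
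\end{proof}

\paragraph{Dimension three.}
In three dimensions the Einstein tensor carries the whole curvature, so nothing is lost by contracting. The same fact underlies the exact gauge symmetry of three-dimensional Regge calculus~\cite{BD2}.

\begin{theorem}[Sharpness]\label{thm:three}
For $n=3$ there are a consistent local scheme $\sE_h$ without auxiliary fields and a consistent finite-stencil divergence $\sB_h$ such that $\sB_h(g)\sE_h(g)=0$ for every grid metric near $\eta$.
\end{theorem}

\begin{proof}
Use the connection of Proposition~\ref{prop:LC}. Let $M_{ij}$ be the average of the two transports whose difference is $F_{ij}$, and put $\Omega_{ij}=h^{-2}F_{ij}M_{ij}^{-1}$. Up to a constant factor, $\Omega_{ij}$ is the Cayley transform of the holonomy around the square, so it lies in $\mathfrak{so}(\eta)$. For smooth $g$ we have $M_{ij}=I+\cO(h)$.

The coframe $\theta(x)$ and Hodge duality identify $\mathfrak{so}(\eta)$-valued two-forms with two-tensor densities. We normalize this identification so that the smooth curvature corresponds to $\sG(g)$. Let $\sE_h(g)$ be the symmetric part of the density corresponding to $\Omega$. This is a consistent local scheme.

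With $F_{ij}=h^2\Omega_{ij}M_{ij}$, the identity \eqref{eq:B1} consists of three linear equations for $\Omega(x)$. For constant $g$ they state that the antisymmetric part of the density vanishes. For $g$ near $\eta$ they can therefore be solved for that part. This gives
\[
\Omega(x)=\Xi_h(g)(x)\,\sE_h(g)(x),
\]
where the linear map $\Xi_h$ is a smooth finite-stencil function of $g$. For smooth $g$ we have $\Xi_h=\Xi_0+\cO(h)$, where $\Xi_0$ is the smooth identification.

For an arbitrary symmetric $T$, substitute $(\Xi_hT)_{jl}M_{jl}$ for $F_{jl}$ in the left side of \eqref{eq:B2}, divide by $h$, and project onto $\mathfrak{so}(\eta)$. The result vanishes exactly when $T=\sE_h(g)$. For smooth $g$ and $T$, the first-order corrections of $\Xi_h$ and $M$ cancel between the two terms, and the result converges to
\[
\sum_{\rm cyc}\bigl(\partial_i(\Xi_0T)_{jl}+[\omega_i,(\Xi_0T)_{jl}]\bigr).
\]
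This exterior covariant derivative equals $\Div(g)T$ multiplied by an invertible matrix depending pointwise on $g$. Removing that matrix defines $\sB_h$.
\end{proof}

\section{Conclusions and Future Work}

Locality, consistency and an exact contracted Bianchi identity are compatible in dimension three and incompatible in every higher dimension. The loss of gauge symmetry seen in four-dimensional Regge calculus is thus shared by every scheme in the class we consider. The theorem does not prevent a scheme from converging, or its constraints from staying small. It shows that the Bianchi defect can be made no smaller in order than the dispersion error.

Three cases lie outside our results. Definition~\ref{def:local} excludes schemes whose additional variables are not determined by the metric, such as those with spurious zero modes at zero wave vector. In Riemannian signature we do not exclude infinite stencils with exponential decay, which is a natural place to look for perfect actions. Finally, Proposition~\ref{prop:LC} concerns cubical grids, and we have not settled the simplicial version of that question posed in~\cite{BTGD}. It would also be useful to know whether the bound of Theorem~\ref{thm:rigidity} can be attained, that is, whether reducing the dispersion error of a scheme always allows its Bianchi defect to be reduced to the same order.

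\end{document}
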